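# Hom, tensor products and homology of Matlis reflexive modules over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubik, Leamer and Sather-Wagstaff proved finiteness theorems for Ext and Tor of artinian, minimax and Matlis reflexive modules over noetherian rings. We extend them beyond noetherian rings. Over every commutative ring, Hom and tensor products preserve Matlis reflexivity, and tensor products and endomorphism rings of linearly compact modules are linearly compact. If all quotients of the ring have finite Goldie dimension, then $\mathrm{Ext}^1$ and $\mathrm{Tor}_1$ also preserve reflexivity, and so do all higher Ext and Tor when one argument is minimax. Without a minimax argument, this fails in degree two, even over a linearly compact domain. The main tool is a filtration theorem valid over every commutative ring.

## 1. Introduction

Base rings are commutative and are not assumed noetherian. Let $E_R$ be the injective hull of $\bigoplus_{\mathfrak m}R/\mathfrak m$, the sum being over the maximal ideals, and put $M^\vee=\mathrm{Hom}_R(M,E_R)$. A module $M$ is called:

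- *(Matlis) reflexive* if the natural map $\delta_M:M\to M^{\vee\vee}$ is bijective;
- *minimax* if it has a noetherian submodule with artinian quotient;
- *qfd* (quotient finite dimensional) if no subquotient is an infinite direct sum of nonzero modules;
- *linearly compact* (l.c.) if every family of cosets of submodules with the finite intersection property has a common point.

Linear compactness refers to the discrete topology unless stated otherwise. A ring is qfd or l.c. if it is so as a module over itself.

Minimax, uniserial and l.c. modules are qfd. Over a noetherian ring, qfd is equivalent to minimax [Zö]. In general it is much weaker. All noetherian rings, valuation rings and l.c. rings are qfd.

### Previous results

For a noetherian local ring $(R,\mathfrak m,k)$, Kubik, Leamer and Sather-Wagstaff [KLS1] proved the following, extending work of Belshoff [B].

1. Let $A$ be artinian. If $\mathrm{Ext}^i_R(k,L)$ has finite length, then $\mathrm{Ext}^i_R(A,L)$ is noetherian over $\widehat R$. If $\mathrm{Tor}_i^R(k,L)$ has finite length, then $\mathrm{Tor}_i^R(A,L)$ is artinian.
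2. All Tor modules of two minimax modules are minimax.
3. All Ext and Tor modules between a minimax module and a reflexive module are reflexive.

Their sequel [KLS2] removes the word "local". Both papers use the description of reflexive modules over noetherian rings in [BEG].

Less was known over arbitrary commutative rings. The tensor product of two artinian modules has finite length [FH, Proposition 6.1]. So does Hom from an artinian module to a noetherian one [KLS2, Theorem 3]. Linearly compact modules have semilocal endomorphism rings [HS], and reflexive modules form a Krull–Schmidt category [K].

Faith and Herbera [FH] asked whether tensor products and endomorphism rings of l.c. modules over commutative rings are l.c., and they proved special cases, including the noetherian one. (I quote this question from memory. I know of no earlier general solution.)

### New results

For an l.c. module $M$, put
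$$S(M)=\varprojlim_F R/\mathrm{ann}_R F,$$
where $F$ runs over the finitely generated submodules of $M$. This ring acts on $M$ and takes the place of $\widehat R$.

**Theorem A.** *Let $R$ be any commutative ring.*

1. *If $M,N$ are qfd, then $M\otimes_RN$ is qfd.*
2. *If $M$ is l.c. and $N$ is qfd, then $M\otimes_RN$ is l.c.*
3. *If $M,N$ are l.c., then $S=S(M\oplus N)$ is an l.c. ring and $\mathrm{Hom}_R(M,N)$ is an l.c. $S$-module. In particular, the ring $\mathrm{End}_R(M)$ is left and right l.c.*
4. *A module $L$ is reflexive if and only if $L$ is qfd and $R/\mathrm{ann}\,L$ is l.c. If $L$ is reflexive and $M$ is qfd, then $M\otimes_RL$, $\mathrm{Hom}_R(M,L)$ and $\mathrm{Hom}_R(L,M)$ are reflexive.*

Parts (2) and (3) answer the Faith–Herbera question affirmatively.

**Theorem B.** *Let $R$ be a qfd ring and $L$ a reflexive module.*

1. *If $M$ is qfd, then $\mathrm{Tor}_1^R(M,L)$ and $\mathrm{Ext}^1_R(M,L)$ are reflexive.*
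2. *Let $N$ be minimax and $i\ge0$. Then $\mathrm{Tor}_i^R(M,N)$ is qfd for every qfd module $M$. The modules $\mathrm{Tor}_i^R(N,L)$ and $\mathrm{Ext}_R^i(N,L)$ are reflexive. So is $\mathrm{Ext}_R^i(L,N)$ if $N$ is reflexive, which is automatic when $R$ is l.c.*

Some hypothesis on $R$ is needed. If $R=k\ltimes V$ with $V$ an infinite-dimensional vector space, then $\mathrm{Tor}_1^R(k,k)=V$. The degree in B(1) is optimal:

**Theorem C.** *There are an l.c. local domain $D$ and a reflexive $D$-module $M$ such that $\mathrm{Tor}_2^D(M,M)$ is not qfd and $\mathrm{Ext}^2_D(M,M^\vee)$ is not reflexive. Over $D[\varepsilon]/(\varepsilon^2)$, the same failure occurs in every degree $i\geq2$.*

Finally, result 1 above needs no hypothesis on the ring. Every artinian module is a finite direct sum of $\mathfrak m$-torsion modules for maximal ideals $\mathfrak m$ (see [KLS2, §3]), so we state this for one summand.

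**Theorem D.** *Let $R$ be any commutative ring, $\mathfrak m$ a maximal ideal and $k=R/\mathfrak m$. Let $A\ne0$ be an artinian $\mathfrak m$-torsion module, let $L$ be any module, and fix $i\ge0$.*

1. *If $\dim_k\mathrm{Ext}^i_R(k,L)<\infty$, then $\mathrm{Ext}^i_R(A,L)$ is a noetherian $S(A)$-module.*
2. *If $\dim_k\mathrm{Tor}_i^R(k,L)<\infty$, then $\mathrm{Tor}_i^R(A,L)$ is artinian.*
3. *If $R$ is noetherian local and $\dim_k\mathrm{Ext}^i_R(k,L)<\infty$, then $\mathrm{Ext}^i_R(A,\delta_L)$ is bijective and*
$$\mathrm{Hom}_{\widehat R}(\mathrm{Ext}^i_R(A,L),E_R)\cong\mathrm{Tor}_i^R(A,L^\vee).$$

In [KLS1], part (3) required finiteness in degrees $i-1$, $i$ and $i+1$. Question 4.8 of that paper asks whether degree $i$ suffices.

### Standard facts

The qfd, l.c. and reflexive modules each form a Serre class: each class is closed under submodules, quotients and extensions. Artinian modules are l.c.

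The dual of a reflexive module $M$ is reflexive, and $X\mapsto X^\perp$ is an anti-isomorphism between the submodule lattices of $M$ and $M^\vee$. An $R/I$-module has the same dual over $R$ as over $R/I$. For all $M,N$,
$$\mathrm{Ext}_R^i(M,N^\vee)\cong\mathrm{Tor}^R_i(M,N)^\vee.\tag{1}$$

Reflexive modules are l.c. Indeed, cosets $x_\alpha+X_\alpha$ with the finite intersection property define a homomorphism $\sum X_\alpha^\perp\to E_R$ by $\sum f_\alpha\mapsto\sum f_\alpha(x_\alpha)$. An extension of it to $M^\vee$ is evaluation at a common point of the cosets.

We use two published results on linear compactness.

**(T)** [Ze] An inverse limit of l.c. modules, with the limit topology, is *topologically l.c.*: the intersection condition holds for cosets of closed submodules. Its image under a continuous homomorphism to a Hausdorff linearly topologized module is closed.

**(MA)** [M], [Á] If $B$ is a commutative l.c. ring, then $B\to\mathrm{End}_B(E_B)$ is bijective. Hence all finitely generated $B$-modules are reflexive.

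Call an infinite sequence $(x_n)$ *irredundant* if $x_n\notin X_n:=\sum_{m\ne n}Rx_m$ for all $n$. A module is qfd exactly when it has no irredundant sequence. In one direction, $X=\sum Rx_n$ maps onto $\bigoplus X/X_n$. In the other, lift nonzero elements from the summands of an infinite direct sum.

## 2. A filtration theorem

A module is *locally cyclic* if each finite subset lies in a cyclic submodule. Call a ring $\Lambda=(R/I)_P$, with $P$ prime in $R/I$, *thin over $R$* if every locally cyclic $\Lambda$-module is qfd as an $R$-module.

**Theorem 2.1.** *Every qfd module over a commutative ring $R$ has a finite filtration whose factors are of the following types:*

- **I.** *a cyclic module;*
- **II.** *a divisible module over a domain $R/\mathfrak p$;*
- **III.** *a locally cyclic subquotient of $R$ whose module structure extends to a ring that is thin over $R$.*

Two submodules are *incomparable* if neither contains the other.

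**Lemma 2.2.** *Let $\mathcal G$ be a Serre class. Every qfd module outside $\mathcal G$ has a subquotient outside $\mathcal G$ with the following property:*

**(U)** *If $X,Y$ are incomparable submodules, then $X/(X\cap Y)\in\mathcal G$.*

*Proof.* Suppose not. Let $A_1$ be the given module and $B_1=0$. Given $A_n/B_n\notin\mathcal G$, choose incomparable $X_n,Y_n$ between $B_n$ and $A_n$ with $X_n/(X_n\cap Y_n)\notin\mathcal G$. Put $A_{n+1}=X_n$ and $B_{n+1}=X_n\cap Y_n$, and choose $x_n\in Y_n\setminus X_n$.

Consider a finite relation $\sum r_mx_m=0$, with partial sums $s_j=\sum_{m\le j}r_mx_m$. We have $s_j\in X_j$, since $x_m\in X_j$ for $m>j$. If $s_{j-1}\in B_j$, then also $s_j\in Y_j$, so $s_j\in B_{j+1}$. By induction this holds for all $j$. Hence $r_jx_j=s_j-s_{j-1}\in X_j$, so no $r_j$ equals $1$. Thus $(x_n)$ is irredundant, a contradiction. ∎

*Proof of Theorem 2.1.* Call a qfd module *good* if all its subquotients have a filtration as stated, and *bad* otherwise. The good modules form a Serre class. Suppose a bad module exists. By Lemma 2.2 there is a bad module $M$ satisfying (U). All its subquotients satisfy (U).

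**Step 1. A subquotient $Z$ of $M$ whose cyclic submodules are good is itself good.**

Suppose $Z$ is bad. Let $X\subsetneq Z$ and choose $z\in Z\setminus X$. Either $X\subseteq Rz$ or the two are incomparable. In both cases $X/(X\cap Rz)$ is good, so $X$ is good.

If $r\in R$ and $rZ\ne Z$, then $Z/(0:_Zr)\cong rZ$ is good. So $(0:_Zr)$ is bad, and therefore equals $Z$. Thus each $r$ acts either surjectively or as zero. It follows that $\mathfrak p=\mathrm{ann}\,Z$ is prime and that every quotient of $Z$ is of type II. Any other subquotient of $Z$ is a subquotient of a proper submodule. Hence $Z$ is good, a contradiction.

**Step 2. Reduction to a ring.**

By Step 1, $M$ has a bad cyclic submodule. The sum of its good submodules is good, again by Step 1. Factoring out this sum gives a bad cyclic module $B=R/I$ with no nonzero good submodule. We regard $B$ as a ring and will show that it is good after all.

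Put
$$P=\{x\in B: B/xB\text{ is bad}\}.$$
This set contains $0$, omits $1$, and is closed under multiplication by $B$. Let $x,y\in P$. By (U), at least one of $(x,y)/xB$ and $(x,y)/yB$ is good. So $B/(x,y)$ is bad, and $x+y\in P$. If $B/xB$ and $B/yB$ are good, then so is $B/xyB$. Hence $P$ is a prime ideal.

*The ideal $P$ annihilates every good $B$-module.* Otherwise there are an ideal $J$ with $B/J$ good and an element $x\in P\setminus J$. Then $J/(J\cap xB)$ is good, as in Step 1. So $B/xB$ is good, which is false.

Together with (U), this gives, for all ideals $X,Y$ of $B$,
$$X\subseteq Y\quad\text{or}\quad PY\subseteq X.\tag{2}$$
(This condition is familiar from the theory of pseudo-valuation rings, begun in [HH].)

Let $s\in B\setminus P$. Then $P\subseteq sB$, so $P=sP$ because $P$ is prime. Also, $s$ is a nonzerodivisor, because an element killed by $s$ generates a good submodule. Hence $B\subseteq\Lambda:=B_P$, and the maximal ideal of $\Lambda$ is $P$ itself. In particular, proper ideals of $\Lambda$ are ideals of $B$.

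**Step 3. The module $B/P$ is good, $P=P^2\neq0$, and $(0:_\Lambda P)=0$.**

Every proper quotient of the domain $B/P$ is good. A nonzero ideal of $B/P$ contains a nonzero principal ideal, and the quotient of the two is good. So every subquotient of $B/P$ has the required filtration. Thus $B/P$ is good, and $P\ne0$.

Let $\kappa=\Lambda/P$. For $0\ne x\in P$ we have $\kappa\cong x\Lambda/xP$, which is a subquotient of $B$. Its nonzero cyclic $R$-submodules are isomorphic to $B/P$, so $\kappa$ is good by Step 1. Since $B$ is qfd, we obtain:

**(V)** *A subquotient of $B$ that is a $\kappa$-vector space is finite-dimensional and good.*

Applying (V) to $P/P^2$ shows that $B/P^2$ is good. It is therefore killed by $P$, so $P=P^2$. Applying (V) to $(0:_\Lambda P)\subseteq P$ shows that this ideal is good, hence zero.

From (2) and $P=P^2$ we get, for $a,b\in B$,
$$a\notin bB\ \Longrightarrow\ bP\subseteq aP.\tag{3}$$
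In particular, the ideals $aP$ with $a\in B$ form a chain.

**Step 4. A uniform bound.**

For $0\ne x\in P$, put $C(x)=(xP:_\Lambda P)$. This ideal is proper because $x\notin xP$. By (V),
$$d(x)=\dim_\kappa C(x)/xP$$
is a positive integer. We claim that it does not depend on $x$.

Let $r,y\in P$ with $ry\ne0$. Then $(0:_\Lambda r)\subseteq yP$. Otherwise (2) would give $yP=P\cdot yP\subseteq(0:_\Lambda r)$, so $ryP=0$, contrary to Step 3. Consequently, for $u\in\Lambda$,
$$ru\in ryP\iff u\in yP,\qquad ru\in C(ry)\iff u\in C(y).\tag{4}$$

Also $C(ry)\subseteq r\Lambda$. Otherwise (2) would give $rP\subseteq C(ry)$, so $rP=rP^2\subseteq ryP$. By (4), $P\subseteq yP$, which is impossible.

Multiplication by $r$ therefore induces an isomorphism $C(y)/yP\to C(ry)/ryP$, and $d(ry)=d(y)$. Now $P=P^2$ is the union of the chain of ideals $yP$ with $y\in P$. So any two nonzero elements of $P$ have the form $ry$ and $r'y$ with $r,r',y\in P$. This proves the claim. Write $d$ for the common value.

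**Step 5. The ring $\Lambda$ is thin over $R$.**

Suppose a locally cyclic $\Lambda$-module contains a sequence $(z_j)$ that is irredundant over $R$. Fix $n$. After clearing denominators, we can write $z_j=a_jw$ for $j\le n$, with $a_j\in B$ and a single element $w$.

The ideals $a_jB$ are pairwise incomparable, so $a_jP=a_1P$ by (3). Hence $Pz_j=Pz_1$, and
$$(\Lambda z_1+\dots+\Lambda z_n)/Pz_1$$
is a subquotient of the vector space $(a_1P:_\Lambda P)/a_1P$. That space has dimension $d$ if $a_1\in P$, and dimension $1$ otherwise.

The bound is independent of $n$. So for $Z=\sum_j\Lambda z_j$, the quotient $Z/Pz_1$ is a $\kappa$-space of dimension at most $d$. Both $\kappa$ and $Pz_1$ are qfd over $R$. Hence $Z$ is qfd, a contradiction.

**Step 6. The ideal $P$ is good.**

Let $Y\subseteq X\subseteq P$ be ideals of $B$, and put $Y'=Y\cap PX$. Consider the chain
$$Y\subseteq Y+\Lambda Y'\subseteq Y+PX\subseteq X.$$
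The first factor is a quotient of $\Lambda Y'/PY'$, and the last is a subquotient of $\Lambda X/PX$. Both are good by (V).

The middle factor is isomorphic to the $\Lambda$-module $PX/\Lambda Y'$. The ideal $PX=P(PX)$ is the union of the chain of ideals $xP$ with $x\in PX$, and $xP\subseteq Rx$. So $PX$ is locally cyclic over $R$, and the middle factor is of type III.

Thus $P$ and $B/P$ are good, contradicting the choice of $B$. ∎

Call a module over a domain *bounded* if its annihilator is nonzero.

**Corollary 2.3.** *Let $D$ be a domain with fraction field $K$. Every qfd $D$-module has a finite filtration in which each factor is $D$, $K$, torsion divisible, or bounded.*

*Proof.* An unbounded factor of type I or III is isomorphic to a nonzero ideal. It contains a copy of $D$ with bounded quotient. An unbounded factor of type II is divisible over $D$. Its torsion submodule is divisible, and the quotient is a finite-dimensional $K$-space. ∎

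## 3. Proof of Theorem A

*Proof of A(1).* By right exactness and Theorem 2.1, we may assume that each of $M,N$ is of type I, II or III. If one of them is cyclic, then $M\otimes_RN$ is a quotient of the other.

Suppose one of them, say $M$, is divisible over $D=R/\mathfrak p$. Replace $R$ by $D$ and $N$ by $N/\mathfrak pN$. Let $K$ be the fraction field of $D$, and let $T$ be the torsion submodule of $M$.

Since $N$ is qfd, $n=\dim_K(K\otimes_DN)$ is finite. So $(M/T)\otimes_DN\cong(M/T)^n$ is qfd. The tensor product of $T$ with each of the four kinds of module in Corollary 2.3 is $T$ or $0$. So $T\otimes_DN$ is qfd, and hence so is $M\otimes_DN$.

Finally, suppose both modules are of type III. Then $M\otimes_RN$ is locally cyclic, and through $M$ it is a module over a thin ring. It is therefore qfd. ∎

The next lemma converts this result into linear compactness. Its method is that of classical Morita duality [M].

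**Lemma 3.1.** *Let $S=\varprojlim S/\mathfrak a$, where $\mathfrak a$ runs over a downward directed family of ideals with $S/\mathfrak a$ l.c. Let $T$ be a qfd $S$-module that is* discrete, *meaning that each element is killed by some $\mathfrak a$.*

*Then $T$ is reflexive over $S$. Moreover, there are submodules $U\subseteq F\subseteq T$ such that $F$ is finitely generated and $T/U$ has an essential socle of finite length.*

*Proof.* Duals are taken over $S$, and $F$ always denotes a finitely generated submodule of $T$. By (MA), each $F$ is reflexive. So $H=T^\vee=\varprojlim F^\vee$ is topologically l.c., with the submodules $F^\perp$ as a neighbourhood basis of zero. Every homomorphism $S^n\to H$ is continuous. By (T), finitely generated submodules of $H$ are closed.

*Claim.* For every submodule $J\subseteq H$, there are an $F$ and a finitely generated $J_0\subseteq J$ with $J\cap F^\perp\subseteq J_0$.

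Suppose not. Starting from $F_1=0$, choose
$$f_n\in (J\cap F_n^\perp)\setminus\sum_{m<n}Sf_m.$$
Since that sum is closed, we can choose $F_{n+1}\supseteq F_n$ with
$$f_n\notin\sum_{m<n}Sf_m+F_{n+1}^\perp.$$
As $F_{n+1}$ is reflexive, there is $x_n\in F_{n+1}$ with $f_n(x_n)\ne0$ and $f_m(x_n)=0$ for $m<n$. By construction, also $f_m(x_n)=0$ for $m>n$. Thus $(x_n)$ is irredundant, a contradiction. This proves the claim.

Every submodule $J$ is now closed. Indeed, let $h$ lie in its closure, and choose $j\in J$ with $h-j\in F^\perp$. Then $h-j$ lies in the closure of $J\cap F^\perp$, hence in $J_0$. It follows that $H$ is l.c.

Let $\varphi\in H^\vee$. Its image is a qfd submodule of $E_S$, so it has an essential socle of finite length. Because $\ker\varphi$ is closed, the downward directed family $\varphi(F^\perp)$ has zero intersection. One member therefore meets the socle trivially, and so is zero. Hence $\varphi\in F^{\vee\vee}=F$ for some $F$. Thus $T$ is reflexive.

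Finally, apply the claim to $J=H$. Let $f_1,\dots,f_n$ generate $J_0$, and put $U=\bigcap\ker f_j$. Then $U\subseteq F$, and $T/U$ is a qfd submodule of $E_S^n$. ∎

Let $M$ be l.c. Each ring $R/\mathrm{ann}\,F$ embeds in a finite power of $F$, so it is l.c. Lemma 3.1 therefore applies to $S=S(M)$, with the kernels of the projections $S\to R/\mathrm{ann}\,F$ as the family of ideals. The $S$-module $M$ is faithful and discrete.

On any finite subset of a discrete $S$-module, each element of $S$ acts like an element of $R$. So discrete modules have the same submodules and the same homomorphisms over $R$ as over $S$.

*Proof of A(2).* The module $M\otimes_RN$ is discrete over $S(M)$, and it is qfd by A(1). By Lemma 3.1 it is reflexive, hence l.c., over $S(M)$. So it is l.c. over $R$. ∎

*Proof of A(3).* Put $S=S(M\oplus N)$ and $(-)^*=\mathrm{Hom}_S(-,E_S)$. By Lemma 3.1, $N$ is reflexive over $S$. Hence $N^*$ is qfd over $S$, and
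$$\mathrm{Hom}_R(M,N)=\mathrm{Hom}_S(M,N^{**})\cong(M\otimes_SN^*)^*.$$
The module $M\otimes_SN^*$ is discrete, and it is qfd by A(1). So it is reflexive over $S$, and its dual is l.c.

The same argument shows that $\mathrm{End}_R(M\oplus N)$ is l.c. over $S$. It contains $S$, so $S$ is l.c. For the last assertion, take $N=M$ and note that one-sided ideals of $\mathrm{End}_R(M)$ are $S$-submodules. ∎

*Proof of A(4).* By Lemma 3.1 with the family $\{0\}$, every qfd module over an l.c. ring is reflexive. This proves the "if" direction.

Conversely, let $L$ be reflexive, hence l.c. and qfd. Lemma 3.1 over $S(L)$ gives $U\subseteq F\subseteq L$ as stated there. The module $L/U$ embeds in some $E_R^t$, by maps $g_1,\dots,g_t\in L^\vee$. Put
$$\mathfrak a=\mathrm{ann}_R(L/U)=\bigcap_j\mathrm{ann}_R\,g_j.$$
Then $R/\mathfrak a$ embeds in $(L^\vee)^t$, so it is l.c. Since $\mathfrak aL\subseteq F$, there is an embedding
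$$\mathfrak a/\mathrm{ann}\,L\hookrightarrow\mathrm{Hom}_R(L,F)\cong(L\otimes_RF^\vee)^\vee.$$
By A(1), $L\otimes_RF^\vee$ is a qfd module over the l.c. ring $R/\mathrm{ann}\,F$. So it is reflexive, and its dual is l.c. Hence $R/\mathrm{ann}\,L$ is l.c.

Now let $M$ be qfd. The module $M\otimes_RL$ is qfd and killed by $\mathrm{ann}\,L$, so it is reflexive. Applying this to $L^\vee$ shows that $\mathrm{Hom}_R(M,L)\cong(M\otimes_RL^\vee)^\vee$ is reflexive.

Finally, $\mathrm{Hom}_R(L,M)=\mathrm{Hom}_R(L,M')$ with $M'=(0:_M\mathrm{ann}\,L)$. The module $M'$ is reflexive, so the preceding case applies. ∎

## 4. Proof of Theorem D

Put $S=S(A)$ and $A^*=\mathrm{Hom}_S(A,E_S)$. The ring $S$ is local with residue field $k$. By Lemma 3.1, $A$ is reflexive over $S$, so $A^*$ is a faithful noetherian $S$-module. Hence $S$ is noetherian. (The reduction of artinian modules to a noetherian ring of this kind is due to Sharp [S].)

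**(1)** Let $I$ be an injective resolution of $L$ over $R$. Then $\mathrm{Hom}_R(S,I)$ is a complex of injective $S$-modules in nonnegative degrees. It is the direct sum of a contractible complex and a minimal complex $J$. By adjunction,
$$\mathrm{Ext}^i_R(Y,L)=H^i\mathrm{Hom}_S(Y,J)$$
for every $S$-module $Y$.

By minimality, $\mathrm{Hom}_S(k,J)$ has zero differential. So $E_S$ occurs in $J^i$ exactly $\mu=\dim_k\mathrm{Ext}^i_R(k,L)$ times. Every map $A\to J^i$ has its image in these summands. Hence $\mathrm{Ext}^i_R(A,L)$ is a subquotient of the noetherian module $(A^*)^\mu$.

**(2)** Let $T=\mathrm{Tor}_i^R(A,L)$. By formula (1) and the part just proved, $T^\vee\cong\mathrm{Ext}_R^i(A,L^\vee)$ is noetherian over $S$. Since Tor commutes with direct limits, $T$ is a discrete $S$-module. So a strictly descending chain of $R$-submodules of $T$ gives a strictly ascending chain of $S$-submodules of $T^\vee$. Hence $T$ is artinian.

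**(3)** Put $A_n=(0:_A\mathfrak m^n)$. We first show that
$$\mathrm{Ext}_R^i(A,L)\longrightarrow\varprojlim_n\mathrm{Ext}_R^i(A_n,L)\tag{5}$$
is bijective. It is surjective by the Milnor exact sequence.

Take $I$ minimal. Then $H=\mathrm{Hom}_R(A,I^i)\cong(A^\vee)^\mu$ is finitely generated over $\widehat R$. A class in the kernel of (5) comes from $\mathrm{Ext}^i_R(A/A_n,L)$ for every $n$. It is therefore represented by a cocycle in $\mathrm{Hom}_R(A/A_n,I^i)=\mathfrak m^nH$. By the Artin–Rees lemma, the class lies in $\bigcap_j\mathfrak m^j\mathrm{Ext}_R^i(A,L)=0$.

For $Y$ of finite length, $\mathrm{Ext}^i_R(Y,L)$ has finite length, and $\mathrm{Ext}_R^i(Y,\delta_L)$ identifies with its biduality map [KLS1, Remark 1.9 and Fact 4.4]. So $\mathrm{Ext}_R^i(Y,\delta_L)$ is bijective.

Taking $Y=k$ shows that $L^{\vee\vee}$ satisfies our hypothesis, so (5) is also bijective for $L^{\vee\vee}$. Taking $Y=A_n$ and passing to the limit shows that $\mathrm{Ext}^i_R(A,\delta_L)$ is bijective.

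This is the conclusion of [KLS1, Lemma 4.6]. The proof of [KLS1, Theorem 4.7] uses the hypotheses in degrees $i\pm1$ only to invoke that lemma, over $R$ and over $\widehat R$. So both parts of that theorem hold under our hypothesis. Its part (a) is the isomorphism asserted in D(3). ∎

## 5. Proof of Theorem B

Throughout this section, $R$ is qfd.

**Lemma 5.1.** *Fix $i\geq1$ and a module $N$ such that $\mathrm{Tor}^R_{i-1}(Y,N)$ is qfd for every qfd module $Y$.*

1. *$\mathrm{Tor}_i^R(R/I,N)$ is qfd for every ideal $I$.*
2. *Let $M$ be qfd. Suppose that $\mathrm{Tor}_i^R(Z,N)$ is qfd for every subquotient $Z$ of $M$ that is torsion divisible over some domain $R/\mathfrak p$ with $\mathfrak p\supseteq\mathrm{ann}\,N$. Then $\mathrm{Tor}_i^R(M,N)$ is qfd.*

*Proof.* The module in (1) embeds in $\mathrm{Tor}^R_{i-1}(I,N)$, which is qfd. It follows from A(1) that, if $F$ is qfd and flat over some $R/I$, then
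$$\mathrm{Tor}_i^R(F,N)\cong F\otimes_{R/I}\mathrm{Tor}_i^R(R/I,N)\quad\text{is qfd}.\tag{6}$$

For (2), we may assume by Theorem 2.1 that $M$ is of type II or III.

Let $M$ be divisible over $R/\mathfrak p$. If there is $r\in(\mathrm{ann}\,N)\setminus\mathfrak p$, then the sequence
$$0\to(0:_Mr)\to M\xrightarrow{r}M\to0\tag{7}$$
embeds $\mathrm{Tor}_i^R(M,N)$ in the qfd module $\mathrm{Tor}_{i-1}^R((0:_Mr),N)$. Otherwise, the hypothesis covers the torsion submodule of $M$, and (6) covers the quotient.

Let $M$ be locally cyclic over a thin ring $\Lambda=(R/I)_P$. Suppose $\mathrm{Tor}_i^R(M,N)$ contains an irredundant sequence. Since Tor commutes with direct limits, this sequence lifts to $\mathrm{Tor}_i^R(M_0,N)$ for some submodule
$$M_0=\bigcup_n\Lambda x_n,\qquad x_n=r_nx_{n+1},\quad r_n\in\Lambda.$$
The lifted sequence is still irredundant.

The module $F=\varinjlim(\Lambda\xrightarrow{r_1}\Lambda\xrightarrow{r_2}\cdots)$ maps onto $M_0$. It is flat over $R/I$, and it is qfd because $\Lambda$ is thin. Let $Y$ be the kernel of $F\to M_0$. In the exact sequence
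$$\mathrm{Tor}_i^R(F,N)\to\mathrm{Tor}_i^R(M_0,N)\to\mathrm{Tor}_{i-1}^R(Y,N),$$
both outer terms are qfd. This is a contradiction. ∎

*Proof of B(1).* We first show that $\mathrm{Tor}_1^R(L,M)$ is qfd. By A(1) and Lemma 5.1, we may assume that the reflexive module $L$ is torsion divisible over a domain $D=R/\mathfrak p$. Change of rings gives an exact sequence
$$L\otimes_D\mathrm{Tor}_1^R(D,M)\to\mathrm{Tor}_1^R(L,M)\to\mathrm{Tor}_1^D(L,M/\mathfrak pM),$$
whose first term is qfd. So it suffices to treat $\mathrm{Tor}_1^D(L,N)$ for qfd modules $N$ of the four kinds in Corollary 2.3. The modules $D$ and $K$ are flat, and the bounded case follows from (7) for $L$. There remains the case where $N$ is torsion divisible.

The module $L^\vee$ is torsion-free and qfd, so it has finite rank. Dualizing $L^\vee\subseteq K\otimes_DL^\vee$ shows that $L$ is a sum of homomorphic images of $K$. Among the images of maps $K^n\to L$, for all $n$, choose $L_0$ with $L_0^\vee$ of largest rank. For a strictly larger such image $L_1$, the module $(L_1/L_0)^\vee$ would be nonzero and torsion-free, contradicting maximality. Hence $L=L_0\cong K^n/X$ for some $X$.

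Since $L$ is torsion, $X$ contains a copy of $D^n$ with torsion quotient. Since $N$ is torsion, $\mathrm{Tor}_1^D(L,N)\cong X\otimes_DN$. Since $N$ is divisible, this is a quotient of $N^n$, hence qfd.

We return to the original $L$. The module $\mathrm{Tor}_1^R(M,L)$ is qfd and killed by $\mathrm{ann}\,L$, so it is reflexive by A(4). Applying this to $L^\vee$ shows that $\mathrm{Ext}_R^1(M,L)\cong\mathrm{Tor}_1^R(M,L^\vee)^\vee$ is reflexive. ∎

*Proof of B(2).* We show that $\mathrm{Tor}_i^R(-,N)$ preserves qfd modules for all $i$, in three cases.

*The module $N=R/\mathfrak m$ is simple.* Induct on $i$, starting from A(1). The modules $Z$ in Lemma 5.1(2) are torsion over the field $R/\mathfrak m$, hence zero, so the lemma gives the inductive step.

*The module $N$ is artinian.* By the first case, $\mathrm{Tor}_i^R(M,R/\mathfrak m)$ is finite-dimensional for every qfd module $M$ and every maximal ideal $\mathfrak m$. By D(2), $\mathrm{Tor}_i^R(M,N)$ is artinian.

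*The module $N$ is noetherian.* Induct on $i$ again, and let $Z$ be as in Lemma 5.1(2). The domain $D=R/\mathfrak p$ is a quotient of the noetherian ring $R/\mathrm{ann}\,N$. So $Z$ is minimax over $D$ by [Zö]. Consider the spectral sequence
$$\mathrm{Tor}_a^D(Z,\mathrm{Tor}_b^R(D,N))\Longrightarrow\mathrm{Tor}_{a+b}^R(Z,N).$$
For $b\le i$, the inner module is qfd by induction and Lemma 5.1(1). Each functor $\mathrm{Tor}_a^D(Z,-)$ preserves qfd modules. For the noetherian part of $Z$, this follows from a resolution by finitely generated free $D$-modules. For the artinian part, it is the preceding case over $D$. Hence $\mathrm{Tor}_i^R(Z,N)$ is qfd, as required.

The long exact sequence now gives the assertion for every minimax $N$. Reflexivity of $\mathrm{Tor}_i^R(N,L)$ and $\mathrm{Ext}_R^i(N,L)$ follows as in B(1).

If $N$ is also reflexive, then $N^\vee$ has an artinian submodule with noetherian quotient. So $\mathrm{Tor}_i^R(L,N^\vee)$ is qfd and killed by $\mathrm{ann}\,L$, hence reflexive. Its dual is $\mathrm{Ext}_R^i(L,N)$. ∎

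## 6. Proof of Theorem C

We use two criteria for a module $N$ to be l.c.

- **(a)** $N=\varprojlim N/N_j$, each $N/N_j$ is l.c., and every nonzero submodule contains some $N_j$. In this case all submodules are closed, and (T) applies.
- **(b)** Every proper submodule of $N$ is l.c. In this case, intersect a given family of cosets with one proper member of the family.

### The ring

Let $K_0=k$ be a field. Put
$$U_n=K_{n-1}[[t_n]],\qquad K_n=K_{n-1}((t_n))\qquad(n\ge1),$$
$$J_n=t_nU_{n-1}+t_n^2U_n\qquad(n\ge2).$$
For $1\le j\le n$, the sum $C_{j,n}=U_j\oplus J_{j+1}\oplus\dots\oplus J_n$ is a subring of $U_n$. For $n>j$, setting $t_n=0$ maps it onto $C_{j,n-1}$. Define
$$D_j=\varprojlim_nC_{j,n}=U_j\oplus\mathfrak q_j,\qquad\mathfrak q_j=\prod_{n>j}J_n.$$
Each $1+J_n$ is a multiplicative group, so $D_j$ is a local domain with residue field $K_{j-1}$. We have $D_j\subseteq D_{j+1}$ and $K_j\subseteq D_{j+1}$. Put $D=D_1$ and $K=\bigcup_jD_j$.

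Define $\rho_n:K\to K_n$ as follows. For $x\in D_j$ and $n\ge j$, let $\rho_n(x)$ be the image of $x$ in $C_{j,n}$. Continue downwards by letting $\rho_{n-1}(x)$ be the constant coefficient of the Laurent series $\rho_n(x)$. The map $\rho_n$ is $K_n$-linear, and its restriction to $D_{n+1}$ is the residue homomorphism.

Every nonzero $x\in K$ has $\rho_n(x)\neq0$ for large $n$, so it is a unit in some $D_j$. Also $t_{j+1}D_j\subseteq\mathfrak q_j\subseteq D$. Hence $K$ is the fraction field of $D$, and each $D_j$ is isomorphic to an ideal of $D$.

Regard $K_n$ as a $D$-module through $\rho_n$. We show by induction that it is l.c., the case $n=0$ being clear. Each quotient $t_n^aU_n/t_n^{a+1}U_n$ is isomorphic to $K_{n-1}$. A submodule containing an element of $t_n$-order $a$ contains $t_n^{a+2}U_n$. So each $t_n^aU_n$ is l.c. by (a), and $K_n$ is l.c. by (b).

It follows that $D/\mathfrak q_n\subseteq K_n$ is l.c. If $x\in D$ is a unit in $D_j$, then $xD\supseteq x\mathfrak q_j=\mathfrak q_j$. By (a), $D$ is l.c. Hence so is each $D$-module $D_j$.

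### The module

Put
$$y_n=t_{n-1}/t_n\quad(n\ge2),\qquad X=\sum_{n\ge2}D_{n-1}y_n,\qquad M=K/X.$$
For $n\geq1$ we have $t_nD_n=t_{n+1}D_ny_{n+1}\subseteq X$. For $n\ge2$ we have $\mathfrak q_n=t_1\mathfrak q_n\subseteq t_1D\subseteq X$. Hence $D_n\subseteq X+K_{n-1}$ for $n\ge2$, and $K=\bigcup_n(X+K_n)$.

Let $N$ be a $D$-submodule with $X\subseteq N\subseteq K$ that is contained in no $X+D_j$. For arbitrarily large $n$, it contains some $x\in K_n\setminus(X+K_{n-1})$. In particular, $x\notin U_n+U_{n-1}y_n$.

So either $x$ has $t_n$-order at most $-2$, or it has order $-1$ and leading coefficient outside $t_{n-1}U_{n-1}$. In both cases $x^{-1}\in J_n$. Therefore $N\supseteq J_nx\supseteq U_{n-1}$. Since $n$ is arbitrarily large, $N=K$.

Every proper submodule of $M$ thus lies in the image of some $D_j$. By (b), $M$ is l.c., and by A(4) it is reflexive.

### The second Tor module

Since $K$ is flat over $D$,
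$$\mathrm{Tor}_2^D(M,M)\cong\mathrm{Tor}_1^D(M,X)\cong\ker(X\otimes_DX\to K),$$
where the last map is multiplication. This kernel contains the elements
$$\tau_m=y_m\otimes y_{m+1}-y_{m+1}\otimes y_m\qquad(m\ge2).$$
We show that they form an irredundant sequence.

For $n\ge2$ and $x\in X$, put $\gamma_n(x)=\rho_{n-1}(x/y_n)$. We compute this for $x=cy_m$ with $c\in D_{m-1}$.

- If $m=n$, then $\gamma_n(x)=\rho_{n-1}(c)\in U_{n-1}$.
- If $m<n$, then $x/y_n\in t_nD_n$, so $\gamma_n(x)=0$.
- If $m>n$, then $\rho_m(x)\in y_m(U_{m-1}+J_m)$, so $\rho_{m-1}(x)\in t_{m-1}U_{m-1}$. Hence $\rho_n(x)\in t_nU_n$. Then $\rho_n(x/y_n)\in t_nU_n$, so $\gamma_n(x)=0$.

Thus $\gamma_n:X\to U_{n-1}$ is $D$-linear, where $D$ acts through $\rho_{n-1}$. Moreover $\gamma_n(y_m)$ is $1$ for $m=n$ and $0$ otherwise. Define a $D$-linear map
$$\psi_n:X\otimes_DX\to K_{n-1},\qquad\psi_n(x\otimes x')=\gamma_n(x)\,\rho_{n-1}(\gamma_{n+1}(x')).$$
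Then $\psi_n(\tau_n)=1$, and $\psi_n(\tau_m)=0$ for $m\neq n$. So $(\tau_m)$ is irredundant, and $\mathrm{Tor}_2^D(M,M)$ is not qfd.

By formula (1), this module embeds in $\mathrm{Ext}_D^2(M,M^\vee)^\vee$. Hence $\mathrm{Ext}_D^2(M,M^\vee)$ is not reflexive.

Finally, let $R=D\otimes_kk[\varepsilon]/(\varepsilon^2)$, with $\varepsilon M=0$. Then $R$ is l.c. and $M$ is reflexive over $R$. The Künneth formula gives
$$\mathrm{Tor}_i^R(M,M)\cong\bigoplus_{j\le i}\mathrm{Tor}_j^D(M,M).$$
So both failures occur in every degree $i\ge2$. ∎
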